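\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defni}[thmi]{Definition}
\DeclareMathOperator{\CAT}{CAT}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Per}{\mathcal{P}}

\title{Detours and the Morse local-to-global property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Russell, Spriano, and Tran that
$\CAT(0)$ spaces, mapping class groups, closed $3$--manifold groups, and spaces
hyperbolic relative to Morse local-to-global spaces have the Morse
local-to-global property. Each case is reduced to showing that a locally Morse
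geodesic cannot be bypassed by a short path avoiding a large ball. The same
proof covers every metric space with a conical bicombing.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main results of Russell, Spriano, and Tran \cite{RST}, which
establish the Morse local-to-global property for a wide range of groups and
spaces. Their proofs analyze local quasi-geodesics separately in each class of
spaces. We handle local quasi-geodesics once, in an arbitrary geodesic space.
What remains in each class is a short argument about geodesics.

\subsection{The Morse local-to-global property}

For $K\ge1$, a \emph{$K$--quasi-geodesic} is a map $\gamma$ from a closed
interval to a metric space, not necessarily continuous, such that
\[ |s-t|/K-K\le d(\gamma(s),\gamma(t))\le K|s-t|+K \quad\text{for all } s,t. \]
A \emph{Morse gauge} is a function $M\colon[1,\infty)\to[0,\infty)$. The
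quasi-geodesic $\gamma$ is \emph{$M$--Morse} if, for all $s\le t$ and $K'\ge1$,
every $K'$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ is at Hausdorff
distance at most $M(K')$ from $\gamma|_{[s,t]}$. These conventions differ from
those of \cite{RST} only by a change of constants and gauges. A map has a
property \emph{$L$--locally} if its restriction to each closed interval of
length at most $L$ has that property.

\begin{defni}[Morse local-to-global property \cite{RST}]
A metric space has the \emph{Morse local-to-global property} if for all $M$ and
$K$ there are $L$, $M'$, and $K'$ such that every map that is $L$--locally an
$M$--Morse $K$--quasi-geodesic is an $M'$--Morse $K'$--quasi-geodesic. A family
of spaces has the property \emph{uniformly} if $L$, $M'$, and $K'$ can be chosen
independently of the member of the family.
\end{defni}

The property is invariant under quasi-isometry, so it makes sense for finitely
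generated groups.

\subsection{Examples of spaces with the property}

Our goal is the following pair of results, which are Theorems D, E, and 5.1 of
\cite{RST}.

\begin{thmi}[Examples]\label{thm:examples}
Each of the following has the Morse local-to-global property.
\begin{enumerate}
\item $\CAT(0)$ spaces.
\item Mapping class groups of orientable surfaces of finite type, and their
Teichm\"uller spaces with the Teichm\"uller or the Weil--Petersson metric.
\item Graph products of hyperbolic groups.
\item Finitely generated groups that are virtually solvable or have a central
element of infinite order.
\item Fundamental groups of closed $3$--manifolds.
\end{enumerate}
\end{thmi}

\begin{thmi}[Relative hyperbolicity]\label{thm:relhyp}
Let the geodesic space $X$ be hyperbolic relative to a collection $\Per$ of
subsets. If the members of $\Per$, with the induced metrics, have the Morse
local-to-global property uniformly, then $X$ has the property. In particular, a
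finitely generated group that is hyperbolic relative to finitely many Morse
local-to-global subgroups is Morse local-to-global.
\end{thmi}

The first three items of Theorem \ref{thm:examples} follow from a single
statement, which we have not found in the literature.

\begin{thmi}[Conical bicombings]\label{thm:conical}
Every metric space with a conical geodesic bicombing has the Morse
local-to-global property.
\end{thmi}

\subsection{Comparison with earlier work}

Theorem \ref{thm:relhyp} has by far the longest proof in \cite{RST}, and we know
of no later proof. That argument develops deep points for local
quasi-geodesics, uses the coned-off space and the distance formula, and orders
the peripheral subsets met along the way. We use none of these tools, and we do
not recover the deep point decomposition. In their place are one lemma and one
limiting argument (Section \ref{sec:relproof}).

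The saving comes from working with geodesics. The geodesic version of the
property was introduced by He, Spriano, and Zbinden \cite{HSZ}. Abbott and
Zbinden proved that it implies the full property \cite[Theorem 3.12]{AZ},
adapting a bootstrapping argument of Dru\c{t}u, Spriano, and Zbinden
\cite[Lemma 3.1]{DSZ}. Theorem \ref{thm:geodesics} below is their theorem, and
the bootstrapping idea is theirs. We prove it in full so that no part of the
work is left in a citation.

For $\CAT(0)$ and hierarchically hyperbolic spaces, \cite{RST} relies on the
characterizations of Morse geodesics in \cite{CS} and \cite{ABD}. Sisto and
Zalloum \cite{SZ} later showed that Morse implies strongly contracting in
injective spaces, and that local strong contraction implies global strong
contraction. We follow them in reaching hierarchically hyperbolic spaces through
injective spaces. Proposition \ref{prop:contraction} replaces both of their
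steps, as well as the appeal to \cite{CS}, by one pigeonhole argument. For the
larger class of spaces with bounded combings, \cite{DSZ} proves a weak form of
the property, and proves the full property when the space is cobounded and has
$\sigma$--compact Morse boundary.

Finally, our detours are a form of the divergence and recurrence
characterizations of Morse quasi-geodesics in \cite{DMS,ACGH}. We prove what we
need about them directly.

\subsection{Outline of the paper}

Section \ref{sec:background} relates the Morse property to detours, and Section
\ref{sec:geodesics} gives the reduction to geodesics. Section \ref{sec:examples}
proves Theorem \ref{thm:conical} and items (1)--(4) of Theorem
\ref{thm:examples}. Section \ref{sec:relhyp} proves Theorem \ref{thm:relhyp} and
item (5). The results we quote are the structural facts collected in Theorems
\ref{thm:quoted-hhs}, \ref{thm:quoted-wide}, and \ref{thm:quoted-rel}. None of
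them concerns local quasi-geodesics, and no result of \cite{RST} is used.

\section{Background and preliminaries}\label{sec:background}

Balls and neighborhoods $\N_r(\cdot)$ are open, while ``within $r$'' means at
distance at most $r$. Paths are continuous and rectifiable. Geodesics have unit
speed unless we say otherwise. A \emph{segment} has compact domain, and its
\emph{parametrized length} is the length of that domain.

\subsection{Morse quasi-geodesics}

We begin with two standard facts.

\begin{lem}\label{lem:standard}
The following hold in any metric space.
\begin{enumerate}
\item If two $K$--quasi-geodesic segments have the same endpoints and one lies
within $D$ of the other, then their Hausdorff distance is bounded in terms of
$K$ and $D$.
\item A $K$--quasi-geodesic segment whose endpoints lie within $D$ of an
$M$--Morse quasi-geodesic is Morse, with a gauge depending only on $M$, $K$, and
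$D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\gamma$ lies within $D$ of $\eta$. Sample $\gamma$ at parameter
steps of at most $1$, and match each sample with a point of $\eta$ within $D+1$,
matching endpoints with endpoints. The matched parameters cross the domain of
$\eta$ in steps of at most $K(2D+2+3K)$. So every point of $\eta$ is uniformly
close to a sample.

(2) Let $\gamma$ be the Morse quasi-geodesic and $\beta$ the given segment.
Moving the endpoints of a $K'$--quasi-geodesic by at most $D'$ gives a
$(K'+2D')$--quasi-geodesic. Hence a $K'$--quasi-geodesic with endpoints within
$D'$ of $\gamma(s)$ and $\gamma(t)$ is at Hausdorff distance at most
$M(K'+2D')+D'$ from $\gamma|_{[s,t]}$. Applied to $\beta$, this shows that
$\beta$ stays uniformly close to $\gamma$. Applied again, it shows that a
subsegment of $\beta$ and any quasi-geodesic with the same endpoints are both
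Hausdorff close to the same subsegment of $\gamma$.
\end{proof}

\subsection{Detours}

For the rest of the paper, $X$ is a geodesic metric space.

\begin{defn}[Detour]
Let $\gamma$ be a quasi-geodesic and $C\ge1$. A \emph{$C$--detour of $\gamma$ of
radius $r$} is a path of length at most $Cr$ that joins $\gamma(s)$ to
$\gamma(t)$ and misses the ball $B(\gamma(u),r)$, for some $s\le u\le t$. We
call $\gamma(u)$ its \emph{center}.
\end{defn}

\begin{lem}[Morse quasi-geodesics have small detours]\label{lem:small}
Every $C$--detour of an $M$--Morse quasi-geodesic has radius at most $2M(C)+1$.
\end{lem}

\begin{proof}
Let $B$ be the ball of radius $r$ missed by the detour. Define the \emph{cost}
of a path to be its length, with the part inside $B$ counted $C$ times. Among
paths with the same endpoints as the detour, choose $q$ with cost within $1$ of
the infimum. Then $q$ costs at most $Cr+1$.

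Replacing a subpath of $q$ by a geodesic saves at most $1$. So a subpath from
$x$ to $y$ has length at most $C\,d(x,y)+1$, and $q$, parametrized by arc
length, is a $C$--quasi-geodesic. It therefore passes within $M(C)$ of the
center of $B$. Since $q$ starts and ends outside $B$, it has length at least
$2(r-M(C))$ inside $B$. Thus $2C(r-M(C))\le Cr+1$, which gives the bound.
\end{proof}

The converse uses the farthest point argument from the usual proof of the Morse
lemma \cite[Theorem III.H.1.7]{BH}.

\begin{lem}[A far point gives a detour]\label{lem:far}
Let $\gamma\colon[a,b]\to X$ be $L$--locally a $K$--quasi-geodesic, let $\eta$
be a $K$--quasi-geodesic with the same endpoints, and put
$r=\sup_u d(\gamma(u),\eta)$. If $4K\le r\le L/(6K)$, then a subsegment of
$\gamma$ of parametrized length at most $L$ has a $60K^4$--detour of radius
$r/2$.
\end{lem}

\begin{proof}
Choose $u$ with $d(\gamma(u),\eta)>3r/4$. Put $s=\max\{a,u-3Kr\}$ and
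$t=\min\{b,u+3Kr\}$, so that $t-s\le 6Kr\le L$.

Join $\gamma(s)$ to $\eta$ by a geodesic of length at most $2r$, taken to be
constant if $s=a$. If $s>a$, then $d(\gamma(s),\gamma(u))\ge 3r-K$. In either
case the geodesic misses $B=B(\gamma(u),r/2)$. Do the same for $\gamma(t)$.

The two points reached on $\eta$ are at most $4r+6K^2r+K\le 11K^2r$ apart, so
their parameters differ by at most $12K^3r$. Connect them by a chain of
geodesics whose vertices lie on $\eta$ at parameter steps of at most $1$. Each
of these geodesics has length at most $2K$. The chain therefore stays within
$K\le r/4$ of $\eta$, and so misses $B$. The resulting path from $\gamma(s)$ to
$\gamma(t)$ has length at most $4r+2K(12K^3r+1)\le 30K^4r$.
\end{proof}

\begin{cor}[Close implies very close]\label{cor:gap}
For all $M$ and $K$ there is $D$ such that the following holds for every $L$.
Suppose a segment $\gamma$ is $L$--locally an $M$--Morse $K$--quasi-geodesic,
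and $\alpha$ is a geodesic with the same endpoints. If $\gamma$ lies within
$L/(6K)$ of $\alpha$, then it lies within $D$ of $\alpha$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:far} and \ref{lem:small}, we can take
$D=\max\{4K,\,4M(60K^4)+2\}$.
\end{proof}

\begin{cor}[Small detours imply Morse]\label{cor:morse}
Suppose that, for every $C$, the $C$--detours of the members of a family of
geodesic segments have bounded radii. Then the members of the family are Morse
with a common gauge.
\end{cor}

\begin{proof}
Let $\gamma$ be a subsegment of a member, and let $\eta$ be a
$K$--quasi-geodesic with the same endpoints. Lemma \ref{lem:far}, with $L$
arbitrarily large, bounds $\sup_u d(\gamma(u),\eta)$ in terms of $K$ and the
family. Lemma \ref{lem:standard}(1) then bounds the Hausdorff distance.
\end{proof}

\section{From geodesics to quasi-geodesics}\label{sec:geodesics}

This section contains the only remaining argument that involves local
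quasi-geodesics. The proof extends the local quasi-geodesic one unit at a time,
and Corollary \ref{cor:gap} keeps the errors from accumulating.

\begin{thm}[Abbott--Zbinden]\label{thm:geodesics}
Suppose that for each gauge $M$ there are $L$ and $N$ such that every
$L$--locally $M$--Morse geodesic segment in $X$ is $N$--Morse. Then $X$ has the
Morse local-to-global property.
\end{thm}

\begin{proof}
Fix $M$ and $K$, and take $D$ from Corollary \ref{cor:gap}. Let $\gamma$ be
$L$--locally an $M$--Morse $K$--quasi-geodesic. We will impose three lower
bounds on $L$, each independent of $\gamma$. The desired conclusion can be
checked on compact subintervals, so assume that the domain of $\gamma$ is
$[a,b]$. Call a segment \emph{tight} if it lies within $D$ of some geodesic with
the same endpoints.

\medskip
\noindent\emph{Step 1: There are $K'$ and $N$ such that, for large $L$, if
$\gamma$ is tight with geodesic $\alpha$, then $\gamma$ is a
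$K'$--quasi-geodesic and $\alpha$ is $N$--Morse.}

Choose $f(u)\in\mathbb{R}$ with $d(\gamma(u),\alpha(f(u)))\le D$. Then $f$ is
$L$--locally a $k$--quasi-geodesic in $\mathbb{R}$, where $k=K+2D$. Put
$\ell=4k^2$ and require $L\ge\ell$. The increment $f(u+\ell)-f(u)$ has absolute
value at least $3k$, and it changes by at most $4k$ when $u$ changes by at most
$1$. Its sign is therefore constant. Summing increments gives
\[ 3k\lfloor (t-s)/\ell\rfloor-k\ell-k\le |f(t)-f(s)|\le 2k(t-s+1)
\quad\text{for } s\le t. \]
So $\gamma$ is a $K'$--quasi-geodesic with $K'=K'(M,K)$.

By Lemma \ref{lem:standard}(1), $\alpha\subseteq\N_{D'}(\gamma)$ for some
$D'=D'(M,K)$. By Lemma \ref{lem:standard}(2), there is a gauge $M_0$ for all
geodesics with endpoints within $D'$ of an $M$--Morse quasi-geodesic. Let $L_0$
and $N$ be given by the hypothesis for $M_0$, and require
$L\ge K'(L_0+2D'+K')$. Two points of $\alpha$ at distance at most $L_0$ then lie
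within $D'$ of points $\gamma(s)$ and $\gamma(t)$ with $|s-t|\le L$. Hence
$\alpha$ is $L_0$--locally $M_0$--Morse, and so it is $N$--Morse.

\medskip
\noindent\emph{Step 2: For large $L$, the segment $\gamma$ is tight.}

Put $R=D+N(4K)+2K$ and require $L\ge 6KR$. The restriction $\gamma|_{[a,a]}$ is
tight. Suppose $\gamma|_{[a,t]}$ is tight with geodesic $\alpha$, and let
$t\le t'\le\min\{t+1,b\}$. Let $\alpha'$ be a geodesic from $\gamma(a)$ to
$\gamma(t')$.

All of $\gamma|_{[t,t']}$ lies within $2K$ of $\gamma(t')$. Following $\alpha'$
by a geodesic from $\gamma(t')$ to $\gamma(t)$ therefore gives a
$4K$--quasi-geodesic with the same endpoints as $\alpha$. By Step 1, $\alpha$ is
$N$--Morse, so it lies within $N(4K)+2K$ of $\alpha'$. Thus $\gamma|_{[a,t']}$
lies within $R$ of $\alpha'$, and Corollary \ref{cor:gap} shows that it is
tight. By induction, $\gamma$ is tight.

\medskip
By the two steps, $\gamma$ is a $K'$--quasi-geodesic with the same endpoints as
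an $N$--Morse geodesic. Lemma \ref{lem:standard}(2) finishes the proof.
\end{proof}

\section{Spaces with the Morse local-to-global property}\label{sec:examples}

We now verify the hypothesis of Theorem \ref{thm:geodesics} for spaces with
conical bicombings, and for groups with an asymptotic cone that has no
cut-point.

\subsection{Spaces with conical bicombings}

\begin{defn}
A \emph{conical geodesic bicombing} on $X$ assigns to each pair $(x,y)$ a
constant speed geodesic $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$ so that
\[ d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y') \]
for all $x,y,x',y'\in X$ and $t\in[0,1]$.
\end{defn}

The next proposition obtains a global contraction property directly from the
local Morse property.

\begin{prop}\label{prop:contraction}
Let $X$ have a conical geodesic bicombing. Given a gauge $M$, put
$r_0=2M(38)+2$, and let $\alpha$ be a $12r_0$--locally $M$--Morse geodesic
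segment. Suppose $d(x,y)\le d(x,\alpha)/3$, and let $x'$ and $y'$ be points of
$\alpha$ nearest to $x$ and $y$. Then $d(x',y')<6r_0$.
\end{prop}

\begin{proof}
Suppose not. Divide the part of $\alpha$ from $x'$ to $y'$ into $n\ge1$ pieces
of equal length $6r$, where $r_0\le r\le 2r_0$. Let $x'=z_0,z_1,\dots,z_n=y'$ be
the division points. Let $B_i$ be the ball of radius $r$ about the midpoint of
the piece from $z_{i-1}$ to $z_i$, and put $\sigma_i=\sigma_{z_iy}$. We make two
observations.

First, \emph{$\sigma_0$ misses $B_1$ and $\sigma_n$ misses $B_n$.} Put
$h=d(x,\alpha)$. The point $\sigma_{x'x}(t)$ is at distance $th$ from both $x'$
and $\alpha$, and $\sigma_0(t)$ is within $th/3$ of it. So every $p\in\sigma_0$
satisfies $d(p,x')\le 2d(p,\alpha)$. On the other hand, every $p\in B_1$
satisfies $d(p,x')>2r>2d(p,\alpha)$. The same reasoning applies to $\sigma_n$,
whose points satisfy $d(p,y')=d(p,\alpha)$.

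Second, \emph{for $0<i<n$, the geodesic $\sigma_i$ does not meet both $B_i$ and
$B_{i+1}$.} Points of these balls have distance from $z_i$ between $2r$ and
$4r$. Two such points on $\sigma_i$ would be at most $2r$ apart, whereas the
balls are at least $4r$ apart.

Let $i\ge1$ be the least index for which $\sigma_i$ misses $B_i$. It exists by
the first observation. Then $\sigma_{i-1}$ also misses $B_i$: this is the first
observation if $i=1$, and follows from the second if $i>1$.

We now build a path from $z_{i-1}$ to $z_i$ that misses $B_i$. If $\sigma_i$ has
length at most $10r$, follow $\sigma_{i-1}$ to $y$ and return along $\sigma_i$.
This has length at most $26r$. Otherwise, choose $t$ with
$d(z_i,\sigma_i(t))=10r$. Follow $\sigma_{i-1}$ to $\sigma_{i-1}(t)$, cross to
$\sigma_i(t)$ by a geodesic, and return along $\sigma_i$. The crossing has
length at most $d(z_{i-1},z_i)=6r$, so it stays at least $4r$ from $z_i$ and
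misses $B_i$. The total length is at most $22r+6r+10r=38r$.

In both cases, the $M$--Morse piece from $z_{i-1}$ to $z_i$ has a $38$--detour
of radius $r>2M(38)+1$. This contradicts Lemma \ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conical}]
Let $M$, $r_0$, and $\alpha$ be as in Proposition \ref{prop:contraction}, and
let $p$ be a $C$--detour of $\alpha$ with radius $r$ and center $z$. Let
$\alpha'$ be the subsegment of $\alpha$ of length $r$ with midpoint $z$. Then
$p$ stays at least $r/2$ from $\alpha'$, and the points of $\alpha'$ nearest to
the two ends of $p$ are the two ends of $\alpha'$. Cut $p$ into at most $6C+1$
pieces of length at most $r/6$. Applying Proposition \ref{prop:contraction} to
$\alpha'$ and the endpoints of each piece gives $r\le 6r_0(6C+1)$. Corollary
\ref{cor:morse} and Theorem \ref{thm:geodesics} complete the proof.
\end{proof}

The following known results supply the examples. They are the only facts about
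hierarchically hyperbolic spaces that we use.

\begin{thm}\label{thm:quoted-hhs}\
\begin{enumerate}
\item $\CAT(0)$ spaces and injective metric spaces have conical geodesic
bicombings \cite[Proposition II.2.2]{BH}, \cite[Proposition 3.8]{Lang}.
\item Every hierarchically hyperbolic space is quasi-isometric to a coarsely
injective space, and hence to an injective metric space \cite[Theorem A]{HHP}.
\item The groups and spaces in items (2) and (3) of Theorem \ref{thm:examples}
are hierarchically hyperbolic \cite{BHS1,BHS2,BR}. So is the fundamental group
of a closed $3$--manifold with no Nil or Sol manifold in its prime decomposition
\cite[Theorem 10.1]{BHS2}.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:conical} and quasi-isometry invariance, all $\CAT(0)$ spaces
and all hierarchically hyperbolic spaces are Morse local-to-global. This proves
items (1)--(3) of Theorem \ref{thm:examples}.

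\subsection{Groups without long Morse geodesics}

For item (4), we follow \cite{RST} in using a theorem of Dru\c{t}u and Sapir.

\begin{thm}[{\cite[Theorem 6.5, Corollary 6.14]{DS}}]\label{thm:quoted-wide}
Let $G$ be finitely generated and not virtually cyclic. If $G$ satisfies a law
or has a central element of infinite order, then its asymptotic cones have no
cut-points.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:examples}(4)]
Virtually cyclic groups are quasi-isometric to a point or a line, so they are
covered by item (1). Virtually solvable groups satisfy a law. We may therefore
assume that the Cayley graph $X$ has an asymptotic cone without cut-points, say
with ultrafilter $\omega$, scales $d_n$, and base point $z$.

We claim that the $M$--Morse geodesics of $X$ have bounded length. If not, we
can truncate and translate to get $M$--Morse geodesics $\alpha_n$ of length
$2d_n$ whose midpoints $z_n$ represent $z$. Their endpoints represent points
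$x,y\neq z$. The complement of $z$ is connected, so $x$ and $y$ are joined by a
finite chain in which each step is shorter than the distance from $z$ to one of
its two ends. (The classes of points joined by such chains are open.) Represent
the points of the chain by sequences in $X$, and join consecutive points by
geodesics. This gives $C$ and $\epsilon>0$ such that, for $\omega$--almost every
$n$, the geodesic $\alpha_n$ has a $C$--detour with center $z_n$ and radius
$\epsilon d_n$. That contradicts Lemma \ref{lem:small} and proves the claim.

If $L$ exceeds the bound, then an $L$--locally $M$--Morse geodesic has length
less than $L$, and so is $M$--Morse. Hence Theorem \ref{thm:geodesics} applies.
\end{proof}

\section{Relatively hyperbolic spaces}\label{sec:relhyp}

This section proves Theorem \ref{thm:relhyp}. We first note that it completes
the list of examples.

\begin{proof}[Proof of Theorem \ref{thm:examples}(5)]
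After passing to a subgroup of index at most two, we may assume that the
manifold is orientable. Its fundamental group is the free product of the groups
of its prime summands, and so is hyperbolic relative to them. A Nil or Sol
summand has virtually solvable fundamental group. Every other summand has
hierarchically hyperbolic fundamental group by Theorem \ref{thm:quoted-hhs}(3).
All the factors are thus Morse local-to-global by Section \ref{sec:examples},
and Theorem \ref{thm:relhyp} applies.
\end{proof}

\subsection{Background on relative hyperbolicity}

The space $X$ is \emph{hyperbolic relative to $\Per$} if each asymptotic cone of
$X$ is tree-graded with respect to the ultralimits of sequences of members of
$\Per$ \cite{DS}. See \cite[Theorem 1.1]{Sisto} for the equivalence with the
formulation by coned-off spaces used in \cite{RST}. A finitely generated group
is hyperbolic relative to finitely many subgroups exactly when its Cayley graph
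is hyperbolic relative to their left cosets \cite[Theorem 1.11]{DS}. We need
only three basic consequences of the definition.

\begin{thm}[{\cite[Lemma 4.15, Theorem 4.1($\alpha_2$), Proposition 2.17]{DS}}]
\label{thm:quoted-rel}
Let $X$ be hyperbolic relative to $\Per$.
\begin{enumerate}
\item For all $K$ and $R$ there is $\rho(K,R)$ such that, for every $P\in\Per$,
each $K$--quasi-geodesic with endpoints in $\N_R(P)$ lies in
$\N_{\rho(K,R)}(P)$.
\item There is $\mu>0$ such that, for every $P\in\Per$, each geodesic of length
$\ell$ with endpoints in $\N_{\ell/3}(P)$ meets $\N_\mu(P)$.
\item Each simple loop in an asymptotic cone of $X$ lies in the ultralimit of a
sequence of members of $\Per$.
\end{enumerate}
\end{thm}

In the group case, (1) shows that the peripheral subgroups are undistorted. Each
coset is isometric to one of these finitely many subgroups, so the cosets have
the Morse local-to-global property uniformly when the subgroups have the
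property. It therefore suffices to prove the first sentence of Theorem
\ref{thm:relhyp}, and from now on $X$ and $\Per$ satisfy its hypotheses.

\subsection{Proof of the local-to-global property}\label{sec:relproof}

We first treat geodesics that begin and end near the same peripheral subset.
This is the only use of the hypothesis on $\Per$.

\begin{lem}\label{lem:peripheral}
For each $M$ there are $L$ and $N$ such that, for every $P\in\Per$, each
$L$--locally $M$--Morse geodesic $\alpha$ with endpoints in $\N_\mu(P)$ is
$N$--Morse in $X$.
\end{lem}

\begin{proof}
Put $\rho=\rho(1,\mu)$. By Theorem \ref{thm:quoted-rel}(1), we can choose
$\beta(t)\in P$ within $\rho$ of each $\alpha(t)$. Then $\beta$ is a
$(1+2\rho)$--quasi-geodesic. By Lemma \ref{lem:standard}(2), it is $L$--locally
$M_1$--Morse in $X$, and hence in $P$, where $M_1$ depends only on $M$ and
$\rho$. The hypothesis on $\Per$ provides $L$ and $M_2$, independent of $P$ and
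$\alpha$, for which $\beta$ is then $M_2$--Morse in $P$.

A $K$--quasi-geodesic of $X$ joining two points of $\beta$ lies in
$\N_{\rho_K}(P)$, where $\rho_K=\rho(K,1)$. Moving its points into $P$, while
fixing its endpoints, gives a $(K+2\rho_K)$--quasi-geodesic of $P$. So $\beta$
is Morse in $X$ with gauge $K\mapsto M_2(K+2\rho_K)+\rho_K$. Lemma
\ref{lem:standard}(2) now gives $N$.
\end{proof}

A large detour forces the part of the geodesic around its center to be near a
single peripheral subset. This reduces the general case to the lemma.

\begin{proof}[Proof of Theorem \ref{thm:relhyp}]
Fix $M$, and take $L$ and $N$ from Lemma \ref{lem:peripheral}. By Corollary
\ref{cor:morse} and Theorem \ref{thm:geodesics}, it is enough to bound, for each
$C$, the radii of the $C$--detours of $L$--locally $M$--Morse geodesic segments.

Suppose instead that such geodesics $\alpha_n$ have $C$--detours $p_n$ with
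centers $\alpha_n(0)$ and radii $r_n\to\infty$. Truncate $\alpha_n$ so that it
has the same endpoints as $p_n$. Both then have length at most $Cr_n$. Pass to
an asymptotic cone with ultrafilter $\omega$, base points $\alpha_n(0)$, and
scales $r_n$. The $\alpha_n$ converge to a geodesic segment $\alpha$. The $p_n$,
parametrized at constant speed on $[0,1]$, converge to a Lipschitz path $p$ that
has the same endpoints as $\alpha$ and misses $B(\alpha(0),1)$.

Let $(a,b)$ be the maximal open interval containing $0$ on which $\alpha$ avoids
$p$. Then $a\le-1$ and $b\ge1$, and the image of $p$ contains an embedded arc
from $\alpha(a)$ to $\alpha(b)$. This arc and $\alpha|_{[a,b]}$ form a simple
loop. By Theorem \ref{thm:quoted-rel}(3), $\alpha|_{[-1,1]}$ lies in the
ultralimit of a sequence $P_n\in\Per$.

For $\omega$--almost every $n$, the four points $\alpha_n(\pm r_n)$ and
$\alpha_n(\pm r_n/2)$ thus lie in $\N_{r_n/6}(P_n)$. Theorem
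\ref{thm:quoted-rel}(2) gives
\[ s_n\in[-r_n,-r_n/2] \quad\text{and}\quad t_n\in[r_n/2,r_n]
\quad\text{with}\quad \alpha_n(s_n),\alpha_n(t_n)\in\N_\mu(P_n). \]
By Lemma \ref{lem:peripheral}, $\alpha_n|_{[s_n,t_n]}$ is $N$--Morse. Now extend
$p_n$ along $\alpha_n$, from its two ends to $\alpha_n(s_n)$ and
$\alpha_n(t_n)$. The extended path has length at most $2Cr_n$ and misses
$B(\alpha_n(0),r_n/2)$, so it is a $4C$--detour of $\alpha_n|_{[s_n,t_n]}$ of
radius $r_n/2$. Lemma \ref{lem:small} gives $r_n\le 4N(4C)+2$ for
$\omega$--almost every $n$, which contradicts $r_n\to\infty$.
\end{proof}

\end{document}
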